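\documentclass[11pt]{article}
\usepackage{hyperref}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{latexsym}
\usepackage{theorem}

\title{Pseudoconcave sets that embed in ${\mathbb R}^{2n}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theorembodyfont{\sl}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\N{{\mathbb N}}
\def\Z{{\mathbb Z}}
\def\D{{\mathbb D}}
\def\Re{{\rm Re}\,}
\def\dist{{\rm dist}}
\def\bx{{\bf x}}
\def\by{{\bf y}}
\newcommand{\ph}{\widehat}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\def\sskip{\vskip 0.3 cm\noindent}
\newcommand{\QED}{\hfill$\Box$}

\begin{document}

\maketitle

\begin{abstract}
Examples of Stolzenberg, of Wermer, and of Dales and Feinstein show that a
pseudoconcave set need not contain an analytic disk. We give conditions of an
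intrinsic kind which force analytic structure in every dimension. A non-empty
pseudoconcave set in $\C^{n+1}$ never embeds in $\R^{2n-1}$, and it is a smooth
complex hypersurface if and only if it locally embeds quasisymmetrically in
$\R^{2n}$. The main step is a stable form of Hartogs' theorem: an analytic
multifunction over the unit ball of $\C^n$ whose projection is at uniform
distance less than $1/2$ from a continuous injection is the graph of a
holomorphic function.
\end{abstract}

\section{Introduction}

In \cite{Stolz}, Stolzenberg found a non-trivial polynomial hull which contains
no analytic disk; another was given by Wermer in \cite{Wermer}. Dales and
Feinstein \cite{DF} showed that the corresponding uniform algebra may even have
dense invertible group, and they asked about the dimension of such hulls and
about the topological disks in them. Behind these questions lies a general one:
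what must be known about the shape of a hull before it is forced to have analytic
structure?

A natural setting for this question is that of pseudoconcave sets, that is,
closed sets with locally pseudoconvex complement. For a compact set
$X\subseteq\C^2$, the set $\ph X\setminus X$ is pseudoconcave in
$\C^2\setminus X$. For $X\subseteq\C^{n+1}$, the same is true of the part of
$\ph X$ off the Shilov boundary of order $n-1$ of $P(X)$ (see \cite{Basener} and
\cite{Slod}).

The basic positive result is due to Hartogs \cite{Hartogs}: a continuous function
with pseudoconcave graph is holomorphic. It has been extended to sets with finite
fibres (see \cite[Chapter 4]{Nishino}), to sets of locally finite Hausdorff
measure in the critical dimension (see \cite{Vaj}), and to graphs of other
codimensions and their subsets (\cite{Shch}, \cite{Chirka}, \cite{Ohsawa},
\cite{PS}, \cite{Val}). These theorems require either exact information on how
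the set lies over a projection or a bound for its measure. In particular, they do
not say whether a pseudoconcave set which is the image of a hyperplane under a
homeomorphism close to the identity must be analytic.

We shall show that it must. Let $E$ be a non-empty pseudoconcave set in
$\C^{n+1}$. We prove the following.
\begin{enumerate}
\item[(A)] There is no continuous injection of $E$ into $\R^{2n-1}$
(Theorem \ref{BU}).
\item[(B)] Suppose that $E$ projects properly onto the unit ball of $\C^n$, and
that the projection is at uniform distance less than $1/2$ from a continuous
injection. Then $E$ is the graph of a holomorphic function (Theorem
\ref{stable}). Hartogs' theorem is the case where the distance is zero.
\item[(C)] The set $E$ is a complex submanifold of dimension $n$ if and only if
it locally embeds quasisymmetrically in $\R^{2n}$ (Theorem \ref{QS}).
\end{enumerate}
In (B) nothing is assumed about the fibres or the measure of $E$, or about the
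regularity of the injection, and in (C) no projection is given. We have not been
able to replace `quasisymmetrically' by `topologically' and still conclude that
$E$ is analytic; Theorem \ref{cells} does this under a condition on the fibres.

The method is to multiply $E$ by its complex conjugate. The diagonal of the
product is totally real, and the exchange of the factors is antiholomorphic. An
injection of $E$ into $\R^{2n}$ gives a cohomology class supported on the
diagonal, as in the work of van Kampen \cite{vK}, and pseudoconcavity makes such
classes rigid. The combination of Lefschetz-type vanishing with equivariant
cohomology is familiar in real algebraic geometry (see \cite{BW} and, for Stein
spaces, \cite{Benoist}). The rigidity step is modelled on the vanishing theorems
of hyperfunction theory, and uses a function like those which define the
handlebodies of \cite{FK}.

We now fix our notation and recall some standard results; for these, see
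\cite[Chapter 4]{Nishino}.

Throughout, $n\in\N$. We write $B$ for the open unit ball of $\C^n$ and $\D$ for
the open unit disk, and we set $\ip{z}{z'}=\sum_j z_j\overline{z'_j}$. Points of
$\C^{n+1}$ are written $p=(z,w)$, where $z\in\C^n$ and $w\in\C$, and
$\pi(z,w)=z$. The \textit{fibre} of a set $E$ over $z$ is
$E_z=\{w:(z,w)\in E\}$. A \textit{complex hypersurface} is an analytic set of
pure codimension one, possibly with singularities.

Let $G\subseteq\C^{n+1}$ be open. A relatively closed set $E\subseteq G$ is
\textit{pseudoconcave} in $G$ if $D\setminus E$ is pseudoconvex for each
pseudoconvex open set $D\subseteq G$. This is a local property of $E$, and it is
preserved by biholomorphic maps and by complex conjugation. An \textit{analytic
multifunction} over a domain $U\subseteq\C^n$ is a non-empty pseudoconcave set
$W$ in $U\times\C$ such that $\pi:W\to U$ is proper.

\begin{proposition}\label{classical}
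{\rm (Hartogs, Oka, Nishino)} Let $U$ be a domain in $\C^n$.
\begin{enumerate}
\item[{\rm (i)}] Let $E$ be pseudoconcave in $U\times\C$ and disjoint from
$U\times\{w_0\}$. Then $z\mapsto-\log\dist(w_0,E_z)$ is plurisubharmonic on $U$
or identically $-\infty$.
\item[{\rm (ii)}] Let $W$ be an analytic multifunction over $U$. Then each fibre
of $W$ is non-empty. If the fibres over some non-empty open set are finite, then
$W$ is a complex hypersurface. If they are singletons, then $W$ is the graph of a
holomorphic function on $U$.\QED
\end{enumerate}
\end{proposition}

Cohomology is \v Cech cohomology with coefficients in $\Z/2$, and $H_c^*$ denotes
cohomology with compact supports. Thus $H^j(A,A_0)=H^j_c(A\setminus A_0)$ for a
compact pair $(A,A_0)$. Our reference is \cite{Bredon}.

Let $S$ be a locally compact metric space, and let $f:S\to\R^d$ be a continuous
map with compact zero set. Pulling back the generator of
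$H^d(\R^d,\R^d\setminus\{0\})$ gives the \textit{Euler class}
$e(f)\in H^d_c(S)$. We shall use the following standard properties.
\begin{enumerate}
\item[(E1)] If $f$ has no zeros, then $e(f)=0$. The class $e(f)$ is unchanged by
a linear automorphism of $\R^d$, and by a homotopy whose zeros stay in a compact
set.
\item[(E2)] Euler classes are compatible with restriction to closed subsets, with
extension from an open subset containing the zeros, and with maps of compact
pairs.
\item[(E3)] Let $A$ be compact, and suppose that $g$ and $h$ have no zeros on the
closed sets $A_1$ and $A_2$, respectively. Then $e((g,h))=e(g)\cup e(h)$ in
$H^*(A,A_1\cup A_2)$.
\end{enumerate}

\section{A Borsuk--Ulam theorem}

We always give $(\C^{n+1})^k$ the complex structure which is standard on the
odd-numbered factors and conjugate on the even-numbered ones. Thus
$\Re\ip{z_i}{z_j}$ is pluriharmonic whenever $i$ is odd and $j$ is even. As
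usual, real-affine functions are pluriharmonic, convex functions are
plurisubharmonic, and convex open sets are pseudoconvex.

\begin{lemma}\label{vanish}
Let $E$ be pseudoconcave in a convex open set $G\subseteq\C^{n+1}$, and let
$k\in\N$. Let $D\subseteq G^k$ be convex and open, and let $\psi$ be a continuous
plurisubharmonic function on $D$. Then
\[
H^j_c(E^k\cap D\cap\{\psi\geq0\})=0\qquad(j<kn)\,.
\]
\end{lemma}
{\bf Proof}
We prove the following by induction on $l$. Let $D\subseteq\C^m$ and
$\Omega_1,\dots,\Omega_l\subseteq D$ be pseudoconvex open sets, let $\psi$ be
continuous and plurisubharmonic on $D$, and set
\[
S_l=\{\psi\geq0\}\setminus(\Omega_1\cup\dots\cup\Omega_l)\,.
\]
Then $H^j_c(S_l)=0$ for $j<m-l$.

For $l=0$, duality gives $H^j_c(S_0)\cong H_{2m-j}(D,\{\psi<0\})$, and this group
vanishes for $j<m$ by the theorem of Andreotti and Narasimhan \cite{AN}. We
recall the reason. Let $\rho>0$ be a smooth, strictly plurisubharmonic exhaustion
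of $D$. The sets $\{e^\psi+\varepsilon\rho<1\}$ increase to $\{\psi<0\}$ as
$\varepsilon\searrow0$. Each function $e^\psi+\varepsilon\rho$ is a uniform limit
of smooth, strictly plurisubharmonic Morse exhaustions, and the critical points
of these have index at most $m$.

For $l\geq1$, the set $S_l$ is closed in $S_{l-1}$, and there is an exact
sequence
\[
H^j_c(S_{l-1})\longrightarrow H^j_c(S_l)\longrightarrow
H^{j+1}_c(S_{l-1}\cap\Omega_l)\,.
\]
For $j<m-l$, the outer groups vanish by the inductive hypothesis, applied in $D$
and in $\Omega_l$, respectively.

The lemma is the case where $m=k(n+1)$, $l=k$, and
$\Omega_i=\{(p_1,\dots,p_k)\in D:p_i\notin E\}$.
\QED
\sskip

The next lemma is a standard piece of Smith theory.

\begin{lemma}\label{smith}
Let $(A,A_0)$ be a compact metric pair with $H^j(A,A_0)=0$ for $j<d$, and let
$\sigma$ be an involution of the pair which has a fixed point. Let $f:A\to\R^d$
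be continuous, with $f\circ\sigma=-f$ and with no zeros on $A_0$. Then
$e(f)\neq0$ in $H^d(A,A_0)$.
\end{lemma}
{\bf Proof}
Take $m>d$, and let $(A',A_0')$ be the quotient of $(A\times S^m,A_0\times S^m)$
by the free involution $(p,s)\mapsto(\sigma p,-s)$. Let $\lambda$ be the real
line bundle on $A'$ associated with this double cover. For $j\leq d$, the Gysin
sequence and the K\"unneth formula give an exact sequence
\[
H^{j-1}(A',A_0')\longrightarrow H^j(A',A_0')\longrightarrow H^j(A,A_0)\,.
\]
By induction, $H^j(A',A_0')=0$ for $j<d$, and so the second map is injective for
$j=d$.

The map $f$ defines a section of $\lambda^{\oplus d}$ with no zeros on $A_0'$.
Its relative Euler class $e'\in H^d(A',A_0')$ is sent to $e(f)$ by the second
map. A fixed point of $\sigma$ gives a copy of $\R P^m$ in $A'$, on which $e'$
restricts to $w_1(\lambda)^d\neq0$. Hence $e'\neq0$, and so $e(f)\neq0$.
\QED

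\begin{theorem}\label{BU}
Let $E$ be pseudoconcave in the open unit ball of $\C^{n+1}$, with $0\in E$, and
let $\Phi:E\to\R^{2n-1}$ be continuous. Then, for each $s\in(0,1)$, there are
$p,q\in E$ with $|p-q|=s$ and $\Phi(p)=\Phi(q)$. In particular, no non-empty
pseudoconcave set in $\C^{n+1}$ embeds in $\R^{2n-1}$.
\end{theorem}
{\bf Proof}
Set
\[
A=\{(p,q)\in E^2:\Re\ip pq\leq0,\ |p-q|\leq s\}\,,\qquad
A_0=A\cap\{|p-q|=s\}\,.
\]
On $A$ we have $|p|^2+|q|^2\leq s^2$, so $A$ is compact. By Lemma \ref{vanish},
$H^j(A,A_0)=0$ for $j<2n$. The exchange of $p$ and $q$ is an involution of
$(A,A_0)$ which fixes $(0,0)$.

Assume for contradiction that $\Phi(p)\neq\Phi(q)$ on $A_0$, and set
$f_t(p,q)=(\Phi(p)-\Phi(q),t)\in\R^{2n}$ for $0\leq t\leq1$. Then
$e(f_0)=e(f_1)=0$ by (E1), whereas $e(f_0)\neq0$ by Lemma \ref{smith}.
\QED

\section{Stability of Hartogs' theorem}

Let $W$ be an analytic multifunction over $B$, and let $\Phi:W\to\C^n$ be a
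continuous injection. For $(p,p')\in W^2$, where $p=(z,w)$ and $p'=(z',w')$, set
\[
x=\frac{z+z'}2\,,\quad y=\frac{z-z'}2\,,\quad g_0=z-z'\,,\quad
g_1=\Phi(p)-\Phi(p')\,.
\]
Note that $\Re\ip z{z'}=|x|^2-|y|^2$. Given $a\in(0,1)$, we consider the sets
\[
T_\kappa=\{(p,p')\in W^2:|x|\leq a,\ |y|<\kappa\}\qquad(0<\kappa<1-a)\,.
\]
Both $g_0$ and $g_1$ have compact zero set in $T_\kappa$. The zeros of $g_0$ are
the pairs of points in a common fibre, but $g_1$ vanishes only on the diagonal.
The following result turns this difference into a cohomological one.

\begin{proposition}\label{key}
Suppose that, for some $a\in(0,1)$, we have $e(g_0)=e(g_1)$ in
$H^{2n}_c(T_\kappa)$ for all sufficiently small $\kappa$. Then the fibre $W_0$ is
a singleton.
\end{proposition}
{\bf Proof}
Assume for contradiction that $W_0$ has more than one point. After an affine
change of the variable $w$, we may suppose that $W_0$ has diameter $2$ and
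contains $\pm1$. Then $|\Re w|\leq1$ on $W_0$. Since $\pi$ is proper, there is
$r\in(0,a)$ such that $|\Re w|\leq13/12$ whenever $(z,w)\in W$ and $|z|\leq r$.

Consider the compact sets
\[
C=\{(p,p')\in W^2:|z|,|z'|\leq r,\ \Re w\geq1/4,\ \Re w'\leq-1/4\}
\]
and $C_\kappa=C\cap\{|z-z'|\geq2\kappa\}$. The set $C\setminus C_\kappa$ is
closed in $T_\kappa$. Since $\Phi$ is injective, $g_1$ has no zeros on $C$. Thus
the hypothesis gives
\begin{equation}\label{zero}
e(z-z')=0\quad\text{in }H^{2n}(C,C_\kappa)
\end{equation}
for all sufficiently small $\kappa$. We shall contradict this by showing that
$e(z-z')$ is a factor of a class to which Lemma \ref{smith} applies.

We work in $W^4$, with points $(p_1,p_2,p_3,p_4)$, where $p_i=(z_i,w_i)$. Let
$\sigma$ exchange $p_1$ with $p_2$ and $p_3$ with $p_4$. Define $\bx=(x_1,x_2)$
and $\by=(y_1,y_2)$ in $\C^n\times\C^n$ by
\[
z_1=x_1+y_1\,,\quad z_2=x_1-y_1\,,\quad z_3=x_2+y_2\,,\quad z_4=x_2-y_2\,,
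\]
so that $\sigma$ fixes $\bx$ and changes the sign of $\by$. We use the norm on
$\C^n\times\C^n$ given by
\[
\|\bx\|^2=|x_1|^2+|x_2|^2-\Re\ip{x_1}{x_2}
=\tfrac14|x_1+x_2|^2+\tfrac34|x_1-x_2|^2\,.
\]
The functions
\begin{align*}
u&=\Re\!\left(\ip{z_1}{z_2}+\ip{z_3}{z_4}-\tfrac12\ip{z_1}{z_4}
-\tfrac12\ip{z_3}{z_2}\right)=\|\bx\|^2-\|\by\|^2\,,\\
v&=\Re(w_1+w_2-w_3-w_4)-4
\end{align*}
are pluriharmonic and invariant under $\sigma$.

Choose $s>0$ so small that the inequalities $\|\bx\|\leq2s$ and $\|\by\|\leq s$
imply that $|z_i|<r$ for each $i$. Set
\[
A=\{(p_1,\dots,p_4)\in W^4:\max_i|z_i|\leq r,\ \|\by\|\leq s,\ u\leq2s^2v\}
\]
and $A_0=A\cap\{\|\by\|=s\}$. These are compact sets, invariant under $\sigma$.
We now establish three facts.
\begin{enumerate}
\item[(a)] On $A$ we have $\|\bx\|^2\leq5s^2/3$, and hence $\max_i|z_i|<r$.
\item[(b)] On $A$ we have $(p_1,p_4)\in C$.
\item[(c)] We have $e(\by)\neq0$ in $H^{4n}(A,A_0)$.
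\end{enumerate}
By the choice of $r$, we have $v\leq1/3$ on $A$, and so
$\|\bx\|^2\leq\|\by\|^2+2s^2/3$. This gives (a). Also $2s^2v\geq u\geq-s^2$ on
$A$, so that $v\geq-1/2$. Hence each of $\Re w_1$ and $-\Re w_4$ is at least
$4-1/2-3\cdot13/12=1/4$, which gives (b). By (a),
\[
A\setminus A_0=W^4\cap D\cap\{2s^2v-u\geq0\}\,,
\]
where $D=\{\max_i|z_i|<r,\ \|\by\|<s\}$ is convex. So $H^j(A,A_0)=0$ for $j<4n$,
by Lemma \ref{vanish}. The point with each $z_i=0$, with $w_1=w_2=1$, and with
$w_3=w_4=-1$ lies in $A$ and is fixed by $\sigma$. Thus (c) follows from Lemma
\ref{smith}.

Set $\Lambda\bx=\frac12(x_2-x_1,x_2-x_1)$. Then
\[
\|\Lambda\bx\|^2=\tfrac14|x_1-x_2|^2\leq\tfrac13\|\bx\|^2\,.
\]
By (a), we have $\|\Lambda\bx\|<s=\|\by\|$ on $A_0$, and so the maps
$\by-t\Lambda\bx$ $(0\leq t\leq1)$ have no zeros on $A_0$. The sum of the two
components of $\by-\Lambda\bx$ is $z_1-z_4$, and their difference is $y_1-y_2$.
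It follows from (c) and (E1) that the map $f=(z_1-z_4,\,y_1-y_2)$ has no zeros on
$A_0$, and that $e(f)\neq0$ in $H^{4n}(A,A_0)$.

Finally, choose $\kappa$ so small that (\ref{zero}) holds and that
$A_0\subseteq A_1\cup A_2$, where
\[
A_1=A\cap\{|z_1-z_4|\geq2\kappa\}\,,\qquad A_2=A\cap\{|y_1-y_2|\geq\kappa\}\,.
\]
By (b), projection to $(p_1,p_4)$ maps $(A,A_1)$ into $(C,C_\kappa)$. So
$e(z_1-z_4)=0$ in $H^{2n}(A,A_1)$, by (\ref{zero}). By (E3), $e(f)=0$ in
$H^{4n}(A,A_1\cup A_2)$, and hence in $H^{4n}(A,A_0)$. This is the required
contradiction.
\QED
\sskip

We can now prove the stable form of Hartogs' theorem.

\begin{theorem}\label{stable}
Let $W$ be an analytic multifunction over the unit ball $B$ of $\C^n$. Suppose
that there is a continuous injection $\Phi:W\to\C^n$ such that
\[
\sup\{|\Phi(z,w)-z|:(z,w)\in W\}<1/2\,.
\]
Then $W$ is the graph of a holomorphic function on $B$.
\end{theorem}
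{\bf Proof}
Let $c$ be the supremum, and take $a$ with $0<a<1-2c$. Write $t_+=\max\{t,0\}$.
The function $h(t)=t^2-(t-a)_+^2$ is convex and increasing on $[0,\infty)$, and
so
\[
\psi=|y|^2-(|x|-a)_+^2=h(|x|)-\Re\ip z{z'}
\]
is plurisubharmonic on $(B\times\C)^2$. For $\kappa\geq0$, set
$S_\kappa=W^2\cap\{\psi\geq\kappa^2\}$.

Consider the homotopy $g_t=(1-t)g_0+tg_1$ on $S_0$. Since $|g_t-g_0|\leq2c$, we
have $|y|\leq c$ at each zero of $g_t$. On $S_0$ we have $|x|\leq|y|+a$, and so
$|z|,|z'|\leq2c+a<1$ at each such zero. Thus the zeros stay in a compact subset
of $S_0$, and
\[
e(g_0)=e(g_1)\quad\text{in }H^{2n}_c(S_0)\,.
\]

Now take $\kappa\in(0,1-a)$. At each zero of $g_0$ or $g_1$ in $S_0$ we have
$y=0$, and so $\psi=0$. Thus these zeros lie in the open subset
$S_0\setminus S_\kappa$ of $S_0$. In the exact sequence
\[
H^{2n-1}_c(S_\kappa)\longrightarrow H^{2n}_c(S_0\setminus S_\kappa)
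\longrightarrow H^{2n}_c(S_0)\,,
\]
the first group vanishes by Lemma \ref{vanish}. Hence $e(g_0)=e(g_1)$ in
$H^{2n}_c(S_0\setminus S_\kappa)$. The closed subset of $S_0\setminus S_\kappa$
on which $|x|\leq a$ is exactly $T_\kappa$, and so $e(g_0)=e(g_1)$ in
$H^{2n}_c(T_\kappa)$. By Proposition \ref{key}, $W_0$ is a singleton.

If $|z_0|<1-2c$, then the hypothesis still holds after the ball with centre $z_0$
and radius $1-|z_0|$ is rescaled to $B$. So $W_{z_0}$ is a singleton for each
such $z_0$, and the result follows from Proposition \ref{classical}(ii).
\QED

\begin{corollary}\label{rigid}
Let $M$ be a compact complex submanifold of codimension one in a complex manifold
$X$ with a Riemannian metric. Then there is $\varepsilon>0$ with the following
property. If $\phi:M\to X$ is a continuous injection which moves each point by
less than $\varepsilon$, and if $\phi(M)$ is pseudoconcave, then $\phi(M)$ is a
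complex submanifold of $X$.
\end{corollary}
{\bf Proof}
We may suppose that $\dim X=n+1\geq2$. Choose finitely many charts, each onto a
neighbourhood of $\overline B\times\overline\D$, in which $M=\{w=0\}$, and such
that the sets $\frac12B\times\{0\}$ cover $M$. For $\varepsilon$ small, the sets
$W=\phi(M)\cap(B\times\D)$ cover $\phi(M)$, each is an analytic multifunction
over $B$, and on each the injection $\pi\circ\phi^{-1}$ is within $1/4$ of $\pi$.
Now apply Theorem \ref{stable}.
\QED
\sskip

Proposition \ref{key} also gives a result with no metric hypothesis. It extends
the theorem on finite fibres from points to continua. Note that the fibres of a
polynomially convex set always have connected complement.

\begin{theorem}\label{cells}
Let $W$ be an analytic multifunction over a domain in $\C^n$, and suppose that
there is a continuous injection of $W$ into $\R^{2n}$. Suppose further that each
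fibre over some non-empty open set has connected complement in $\C$ and has only
finitely many components. Then $W$ is a complex hypersurface.
\end{theorem}
{\bf Proof}
First suppose that the domain is $B$ and that each fibre is connected, with
connected complement. Then each fibre is acyclic, by Alexander duality. Take
$a=1/2$ and $\kappa<1/2$. By the Vietoris--Begle theorem,
\[
H^{2n}_c(T_\kappa)\cong H^{2n}_c(\{|x|\leq a\}\times\{|y|<\kappa\})\cong\Z/2\,.
\]
Set $A=W^2\cap\{|x|\leq|y|\leq\kappa\}$ and $A_0=A\cap\{|y|=\kappa\}$. Lemma
\ref{vanish}, with $\psi=-\Re\ip z{z'}$, shows that $H^j(A,A_0)=0$ for $j<2n$.
The exchange of factors fixes $(p,p)\in A$ for each $p\in W$ over $0$. So, by
Lemma \ref{smith}, both $e(g_0)$ and $e(g_1)$ are non-zero on the closed subset
$A\setminus A_0$ of $T_\kappa$. They are therefore equal in
$H^{2n}_c(T_\kappa)$, and $W_0$ is a singleton by Proposition \ref{key}. The same
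argument applies in each smaller ball, so each fibre is a singleton.

In general, let $k(z)$ be the number of components of $W_z$, for $z$ in the given
open set. Over a small ball about $z_0$, the set $W$ splits into $k(z_0)$
disjoint analytic multifunctions, each with non-empty fibres. Thus $k$ is lower
semicontinuous. By Baire's theorem, $k$ is bounded on some non-empty open set,
and we choose $z_0$ there with $k(z_0)$ maximal. The $k(z_0)$ multifunctions now
have connected, acyclic fibres near $z_0$, and these are singletons by the first
case. The result follows from Proposition \ref{classical}(ii).
\QED
\sskip
{\bf Remarks}
\begin{enumerate}
\item[(a)]
Some bound is needed in Theorem \ref{stable}. Let $W=B\times\{-1,1\}$, let $e$ be
a unit vector in $\C^n$, and set $\Phi(z,w)=(z+we)/2$. Then $\Phi$ is injective
and $|\Phi-\pi|\leq1$.
\item[(b)]
The target $\R^{2n}$ cannot be replaced by $\R^{2n+1}$ in Theorem \ref{cells}, as
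the example $W=B\times[0,1]$ shows.
\end{enumerate}

\section{Quasisymmetric embeddings}

Recall from \cite{TV} that an injection $\Phi$ between subsets of Euclidean
spaces is \textit{quasisymmetric} if there is a homeomorphism $\eta$ of
$[0,\infty)$ such that
\[
|\Phi(p)-\Phi(q)|\leq\eta(t)\,|\Phi(p)-\Phi(q')|\quad\text{whenever}\quad
|p-q|\leq t\,|p-q'|\,.
\]
For example, the image of a complex hyperplane under a quasiconformal
homeomorphism of $\C^{n+1}$ embeds quasisymmetrically in $\R^{2n}$. Such an image
need not be a graph near any point, and its Hausdorff dimension may exceed $2n$
(see \cite{GV}).

We shall need a theorem of Oka, Nishino and Tadokoro (see
\cite[Chapter 4]{Nishino} and \cite{Tad}). For convenience, we include a proof.

\begin{lemma}\label{derived}
Let $E$ be pseudoconcave in $G$, and let $P$ be the set of points of $E$ near
which $E$ is not a complex hypersurface. Then $P$ is pseudoconcave in $G$.
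\end{lemma}
{\bf Proof}
Clearly $P$ is closed in $G$. We use the criterion for pseudoconvexity by Hartogs
figures. Thus we suppose that, in some holomorphic coordinates on a polydisk
$\D^n\times\D$ in $G$, the set $P$ misses
\[
F=(\varepsilon\D^n\times\D)\cup(\D^n\times R)\,,\quad\text{where}\quad
R=\{1-\varepsilon<|w|<1\}\,,
\]
and we show that $P$ misses the polydisk.

The set $\Sigma=\{z\in\D^n:R\subseteq E_z\}$ is a proper analytic subset of
$\D^n$, so $\D^n\setminus\Sigma$ is connected. The set
$U=\{z\in\D^n\setminus\Sigma:P_z=\emptyset\}$ is open and non-empty. Let
$z_0\in\D^n\setminus\Sigma$ be in the closure of $U$. Then $E_{z_0}\cap R$ is
discrete, and so $E_{z_0}$ misses some circle $\{|w|=\rho\}$ in $R$. Over a small
ball about $z_0$, the set $E\cap\{|w|<\rho\}$ is either empty or an analytic
multifunction. Its fibres over points of $U$ are compact analytic subsets of a
disk, and so are finite. By Proposition \ref{classical}(ii), $z_0\in U$. Hence
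$U=\D^n\setminus\Sigma$.

Assume for contradiction that $P$ contains a point $(z_0,w_0)$ of the polydisk.
We have shown that $\{z_0\}\times R\subseteq E$. For small $\zeta\in\C^n$, the
same argument applies to the image of a slightly smaller figure under the map
$(z,w)\mapsto(z+(w-w_0)\zeta,w)$. Thus $(z_0+(w-w_0)\zeta,w)\in E$ for all
$w\in R$ and all small $\zeta$. So $E\cap F$ has non-empty interior, which is
impossible for a complex hypersurface.
\QED
\sskip

We say that sets $E_k$ \textit{converge} to a closed set $E_\infty$ if each point
of $E_\infty$ is the limit of a sequence of points $q_k\in E_k$, and each cluster
point of any sequence of points $q_k\in E_k$ lies in $E_\infty$. Every sequence
of subsets of a Euclidean space has a subsequence which converges in this sense.

Let $0\in E\subseteq\C^{n+1}$, and let $\Phi$ be a continuous injection of a
neighbourhood of $0$ in $E$ into $\R^{2n}$, with $\Phi(0)=0$. A \textit{tangent}
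to $\Phi$ at $0$ is a continuous injection $\Phi_\infty:E_\infty\to\R^{2n}$ for
which there are positive numbers $r_k\to0$ and $s_k$ with the following
properties: the sets $E_k=r_k^{-1}E$ converge to $E_\infty$, and the maps
$\Phi_k(q)=s_k^{-1}\Phi(r_kq)$ satisfy $\Phi_k(q_k)\to\Phi_\infty(q)$ whenever
$q_k\in E_k$ and $q_k\to q$. Tangents at other points are defined by translation.

\begin{lemma}\label{flat}
Let $E$ be pseudoconcave near $0$, and let $\Phi$ be as above. Suppose that
$\Phi$ has a tangent at $0$ whose domain $E_\infty$ contains a complex hyperplane
through $0$. Then $E$ is a complex submanifold of dimension $n$ near $0$.
\end{lemma}
{\bf Proof}
We may suppose that the hyperplane is $H=\{w=0\}$. By invariance of domain,
$\Theta(z)=\Phi_\infty(z,0)$ defines a homeomorphism of $\C^n$ onto an open set
$O\subseteq\R^{2n}$. Since $\Phi_\infty$ is injective, $H=\Phi_\infty^{-1}(O)$ is
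open in $E_\infty$. So there is $\delta>0$ with
$E_\infty\cap(\overline B\times\delta\overline\D)\subseteq H$.

Set $W_k=E_k\cap(B\times\delta\D)$. Each sequence of points
$q_k\in E_k\cap(\overline B\times\delta\overline\D)$ has all its cluster points
in $\overline B\times\{0\}$. It follows that, for $k$ large, $W_k$ is an analytic
multifunction over $B$ and $\Phi_k(W_k)\subseteq O$. It also follows that the
supremum of $|\Theta^{-1}\circ\Phi_k-\pi|$ over $W_k$ tends to $0$. By Theorem
\ref{stable}, $W_k$ is the graph of a holomorphic function for $k$ large.
\QED

\begin{lemma}\label{touch}
Let $P$ be pseudoconcave near a point $0\in P$, and let $r_k\to0$. Suppose that
the sets $r_k^{-1}P$ converge to a set $P_\infty\subseteq\{\Re w\leq0\}$. Then
$P_\infty\supseteq\{w=0\}$.
\end{lemma}
{\bf Proof}
For each ball $D$, the set $D\setminus P_\infty$ is the increasing union, over
large $j$, of the interiors of the sets
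$\bigcap_{k\geq j}(D\setminus r_k^{-1}P)$, and so it is pseudoconvex. Thus
$P_\infty$ is pseudoconcave in $\C^{n+1}$. By Proposition \ref{classical}(i), the
function $z\mapsto-\log\dist(1,(P_\infty)_z)$ is plurisubharmonic on $\C^n$. It
is non-positive and vanishes at $0$, so it vanishes identically. The only point
of the closed left half-plane at distance $1$ from $1$ is $0$, and so each fibre
of $P_\infty$ contains $0$.
\QED
\sskip

In the last step of the next proof we use a theorem of Prill \cite{Prill}: a
complex algebraic cone whose vertex has a neighbourhood homeomorphic to a
Euclidean ball is a linear subspace. This follows the treatment of Lipschitz
regular analytic sets in \cite{BFLS}.

\begin{theorem}\label{QS}
Let $E$ be a relatively closed subset of an open set $G\subseteq\C^{n+1}$. Then
the following are equivalent:
\begin{enumerate}
\item[{\rm (a)}] $E$ is a complex submanifold of dimension $n$;
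\item[{\rm (b)}] $E$ is pseudoconcave, and each point of $E$ has a neighbourhood
in $E$ which embeds quasisymmetrically in $\R^{2n}$.
\end{enumerate}
\end{theorem}
{\bf Proof}
It is clear that (a) implies (b). Suppose that (b) holds.

We first show that the local embeddings have a tangent at each point. We may
suppose that the point is $0$ and that $\Phi(0)=0$. A pseudoconcave set has no
isolated points, so there are unit vectors $b_k$ and positive numbers $r_k\to0$
with $r_kb_k\in E$. Set $s_k=|\Phi(r_kb_k)|$, so that $|\Phi_k(b_k)|=1$. Fix
$R\geq1$, let $k$ be large, and take distinct points $q,q'\in E_k$ of norm at
most $R$. Then $|\Phi_k(q)|\leq\eta(R)$. At least one of $0$ and $b_k$ is at
distance at least $1/2$ from $q$, and at least one of their images is at distance
at least $1/2$ from $\Phi_k(q)$. Using these points in the definition of
quasisymmetry, we obtain
\[
\frac1{2\,\eta\bigl((R+1)/|q-q'|\bigr)}\leq|\Phi_k(q)-\Phi_k(q')|
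\leq(\eta(R)+1)\,\eta(2|q-q'|)\,.
\]
These bounds do not depend on $k$. Hence a subsequence of the graphs of the maps
$\Phi_k$ converges to the graph of a continuous injection, and this is a tangent.

Next we show that $E$ is a complex hypersurface. Assume for contradiction that
the set $P$ of Lemma \ref{derived} is not empty. By invariance of domain, $E$ has
empty interior, and so there is an open ball which misses $P$ and has a point of
$P$ on its boundary. After a translation and a unitary change of coordinates,
this point is $0$ and the ball is $\{|z|^2+|w-\rho|^2<\rho^2\}$ for some
$\rho>0$. Take a tangent at $0$, and pass to a subsequence such that the sets
$r_k^{-1}P$ converge to a set $P_\infty$. Then
\[
P_\infty\subseteq E_\infty\cap\{\Re w\leq0\}\,.
\]
By Lemmas \ref{derived} and \ref{touch}, $E_\infty$ contains the hyperplane
$\{w=0\}$. By Lemma \ref{flat}, $E$ is a complex hypersurface near $0$, and this
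contradicts the fact that $0\in P$.

Finally, take a tangent at an arbitrary point of $E$, which we again suppose to
be $0$. By Hurwitz's theorem, $E_\infty$ is the zero set of the lowest-order
homogeneous part of a defining function for $E$. Let $V$ be an open ball about
$0$ in $\R^{2n}$ which misses $\Phi_\infty(E_\infty\cap\{|q|=1\})$, and set
\[
N=\{q\in E_\infty:|q|<1,\ \Phi_\infty(q)\in V\}\,.
\]
Then $N$ is an open neighbourhood of $0$ in $E_\infty$, and $\Phi_\infty$ maps
$N$ homeomorphically onto a closed subset of $V$. Since $N$ is an analytic set of
dimension $n$, we have $H^{2n}_c(N)\neq0$. But $H^{2n}_c(F)\cong
H_0(V,V\setminus F)=0$ for each proper closed subset $F$ of $V$. So
$\Phi_\infty(N)=V$. By Prill's theorem, $E_\infty$ is a hyperplane, and (a)
follows from Lemma \ref{flat}.
\QED
\sskip
{\bf Remarks}
\begin{enumerate}
\item[(a)]
Quasisymmetry was used only to produce tangents. The theorem remains true for any
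local embeddings in $\R^{2n}$ which have a tangent at each point.
\item[(b)]
There is also a result at a single point. Let $\phi$ be a homeomorphism from an
open subset of $\R^{2n}$ onto a pseudoconcave set $E$, and suppose that $\phi$ is
differentiable at one point $t$, with injective derivative. Then $\phi^{-1}$ has
a tangent at $\phi(t)$ whose domain is a real subspace of dimension $2n$. This
subspace lies in a half-space, and so Lemmas \ref{touch} and \ref{flat} show that
$E$ is a complex manifold near $\phi(t)$.
\item[(c)]
Let $X\subseteq\C^{n+1}$ be compact, and let $\Gamma$ be the Shilov boundary of
order $n-1$ of $P(X)$. By Theorem \ref{QS}, each non-empty, relatively open
subset of $\ph X\setminus\Gamma$ which embeds quasisymmetrically in $\R^{2n}$ is
a complex manifold. If there is such a subset, then the invertible group of
$P(X)$ is not dense, by Hurwitz's theorem. So the phenomenon of \cite{DF} cannot
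occur in such a hull.
\end{enumerate}

\section{Open questions}

We end with three questions which our methods do not settle.

\begin{enumerate}
\item
Let $n\geq2$, and let $E$ be a pseudoconcave set in $\C^{n+1}$ which embeds
topologically in $\R^{2n}$. Must $E$ be a complex hypersurface? We do not know
this even when $E$ is a topological manifold. Singularities must be allowed here,
because $\{w^2=z_1^3\}$ is a topological manifold. By Theorem \ref{cells}, the
main case for analytic multifunctions is that in which the fibres have infinitely
many components.
\item
Does the previous question have a positive answer when the embedding and its
inverse are H\"older continuous?
\item
What is the best constant in Theorem \ref{stable}? It lies between $1/2$ and $1$.
\end{enumerate}

\sskip
2020 Mathematics Subject Classification: 32E20, 32F10, 46J10, 55M20, 30L10

\end{document}
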